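\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{paralist}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\rc}{\textsc{Regular Cover}\xspace}
\newcommand{\tdm}{\textsc{3-Dimensional Matching}\xspace}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\tg}{tag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Testing Regular Quotients of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The problem \rc asks whether a graph $H$ is the quotient of a graph $G$ by a freely acting group of automorphisms. For planar $G$, Fiala, Klav\'ik, Kratochv\'il and Nedela gave an algorithm that is exponential in the size of $H$, and they left open whether polynomial time is possible. We show that the planar problem is NP-complete for every fixed even ratio $|V(G)|/|V(H)|$. This holds for graphs of treewidth~2, and it also holds for biconnected $G$. Odd ratios and triconnected $G$ are known to be polynomial.

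  We also determine how much time the problem needs. From the SPQR-tree of $G$ we derive a structure of polynomial size that represents exactly the quotients of $G$. Searching it for $H$ takes time $2^{O(h/\log h)} n^{O(1)}$, where $n$ and $h$ are the numbers of vertices of $G$ and $H$. Under the Exponential Time Hypothesis the exponent is optimal up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ be a connected graph and let $\Gamma$ be a group of automorphisms of $G$ that acts \emph{freely}, that is, only the identity fixes a vertex. The \emph{quotient} $G/\Gamma$ is the multigraph whose vertices and edges are the orbits of the vertices and edges of $G$. We say that $G$ \emph{regularly covers} a simple graph $H$ if $H$ is isomorphic to such a quotient. The natural map from $G$ to $H$ is then a \emph{covering}, i.e., a homomorphism that is bijective on every neighborhood. Unless stated otherwise, $G$ and $H$ are simple and connected. We write $n = |V(G)|$, $h = |V(H)|$ and $k = n/h$, so that $|\Gamma| = k$.

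The problem \rc is to decide whether $G$ regularly covers $H$. For $k=1$ this is graph isomorphism. Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{fkkn14,fkkn16} therefore studied the case that $G$ is planar, where isomorphism is easy~\cite{hw74}. They solved it in time $2^{m/2} n^{O(1)}$, where $m$ is the number of edges of $H$, and in polynomial time if $G$ is triconnected, $H$ is biconnected, or $k$ is odd. They left open whether the whole planar case is polynomial. Their algorithm has a single exponential step, which they reduced to a problem called \textsc{IV-Matching}. Folwarczn\'y and Knop~\cite{fk17} proved that \textsc{IV-Matching} is NP-hard. This does not decide the question, since planar graphs produce only special instances of that problem. To our knowledge the question has remained open.

We prove that \rc is NP-complete for planar graphs and every fixed even $k$. One version of the reduction produces graphs of treewidth~2, and a second one produces a biconnected graph $G$. Hence the known polynomial cases extend neither to an even $k$ nor to biconnected $G$, unless $\mathrm{P} = \mathrm{NP}$. On the positive side, we lower the running time to $2^{O(h/\log h)} n^{O(1)}$. Our reductions show that time $2^{o(h/\log h)} n^{O(1)}$ would contradict the Exponential Time Hypothesis (ETH)~\cite{ipz01}.

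Our approach resembles that of Angelini, Bl\"asius and Rutter~\cite{abr13}, who ask whether a given graph is one of the exponentially many duals of a planar graph. They dualize each skeleton of the SPQR-tree separately. This gives a small object that represents all duals, and they compare it with the decomposition of the second graph. They also show where this comparison breaks down. At cutvertices, pendant pieces can be distributed independently, having a common dual ceases to be transitive, and the problem becomes NP-hard. Both parts have analogues for quotients, and we follow these authors in presenting all outcomes as one small object built on the SPQR-tree. Taking quotients skeleton by skeleton yields the algorithm. The hardness comes from a cutvertex of $H$ and from gadgets that share some of their quotients but not all of them. Taking a quotient can create cutvertices, which is why biconnectivity of $G$ does not help here.

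Several further ingredients are due to others. The description of quotients along triconnected components is from Fiala et al.~\cite{fkkn18}. Section~\ref{sec:representation} restates it, with proofs, in the form that we need. Matching blocks by means of lists also goes back to them~\cite{fkkn14,fkkn16}; see~\cite{kkz21}. The assignment problem in Lemma~\ref{lem:reduction} is modeled on \textsc{IV-Matching}, and our contribution is to realize it by planar graphs. Bodlaender, Nederlof and van der Zanden~\cite{bnz16} found the bound $2^{\Theta(n/\log n)}$ for subgraph isomorphism in planar graphs. From them we take the use of binary strings as gadgets and the separate counting of small and large pieces.

Coverings that need not be regular are known to be hard to detect, even if $G$ is planar and $H = K_4$~\cite{bjktv11}, and even if $G$ has pathwidth at most~5~\cite{cfhpt15}. Every two-fold covering is regular, so our reduction gives hardness of this problem for treewidth~2 as well.

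\paragraph{Outline.}
Section~\ref{sec:complexity} contains the hardness results. In Section~\ref{sec:spqr} we recall SPQR-trees and use them to split a planar graph in a way that all automorphisms respect. Section~\ref{sec:representation} builds the representation of all quotients. In Section~\ref{sec:algorithm} we show how to search it for a given graph, which yields the algorithm.

\section{Complexity}
\label{sec:complexity}

We first list the properties that the gadgets of our reduction must have, and we then construct such gadgets in two ways. An instance of \tdm consists of disjoint sets $X$, $Y$, $Z$ of equal size and a nonempty set $T \subseteq X \times Y \times Z$ of triples. The question is whether there is a \emph{perfect matching}, i.e., a subset of $T$ that contains each element exactly once. We assume that each element $e$ lies in $d(e) \ge 1$ triples.

This problem is NP-complete~\cite{gj79}, and under ETH it cannot be solved in time $2^{o(|T|)}$. By the Sparsification Lemma~\cite{ipz01}, the latter follows once the reduction from \textsc{3-Sat} in~\cite{gj79} is made linear in the number of clauses. To do so, give each occurrence of a variable a true tip and a false tip in $Z$. For a variable with $d$ occurrences, use the usual ring of $2d$ triples, which covers either all its true tips or all its false tips. For each clause add three pairs from $X \times Y$. The first pair forms triples with the three tips that satisfy the clause, and the other two form triples with all six tips of the clause.

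A \emph{rooted graph} is a connected graph with a distinguished vertex. A \emph{network} is a connected simple graph with an ordered pair of distinct vertices, its \emph{poles}. Isomorphisms preserve roots and poles, and the \emph{reverse} of a network has its poles in the opposite order. The \emph{interior} is what remains after deleting the root or the poles. A \emph{branch} of a rooted graph consists of the root and one component of the interior. The \emph{join} of rooted graphs is obtained by identifying their roots. The \emph{parallel composition} of networks is obtained by identifying their first poles and identifying their second poles.

A \emph{swap} of a network is an automorphism of its underlying graph that has order~2, fixes no vertex and exchanges the poles. The quotient by a swap, rooted at the orbit of the poles, is a \emph{fold} of the network. The \emph{closure} of a network is the rooted graph obtained by identifying its two poles. Folds and closures may have loops and parallel edges. For example, the \emph{hexagon} $C$ is a 6-cycle with opposite poles. Its half-turn is a swap, and the resulting fold is a triangle.

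\begin{lemma}
  \label{lem:parallel}
  Let the network $N$ be the parallel composition of networks $N_1, \dots, N_r$, each of which is a single edge or has non-adjacent poles and a connected interior. The folds of $N$ are exactly the graphs obtained as follows. Choose disjoint pairs $\{i,j\}$ such that $N_i$ is isomorphic to the reverse of $N_j$. Take the closure of $N_i$ for each pair and a fold of $N_i$ for each unpaired $i$, and form the join.
\end{lemma}
\begin{proof}
  A swap of $N$ permutes the components of the interior, and thus it permutes the $N_i$. If it maps $N_i$ to itself, it restricts to a swap of $N_i$. If it exchanges $N_i$ and $N_j$, it is an isomorphism from $N_i$ to the reverse of $N_j$, and the two networks together contribute the closure of $N_i$ to the quotient. Conversely, any choice of such swaps and isomorphisms combines to a swap of $N$.
\end{proof}

A \emph{gadget family} for an instance of \tdm consists of networks $A_s$ for $s \in T \cup X \cup Y$, networks $B_s$ for $s \in T \cup Z$, and simple rooted graphs $I_{t,x}$, $I_{t,y}$, $D_t$, $E_t$ for each triple $t = (x,y,z)$. We call these rooted graphs \emph{targets} and require the following.
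\begin{compactenum}[(I)]
\item All interiors are connected. For some $a \ge 3$, the interior of each $I_{t,e}$ has $a$ vertices, those of $A_s$, $D_t$ and $E_t$ have $2a$ vertices, and that of $B_s$ has $4a$ vertices. In each network the poles are non-adjacent and all other vertices have degree at most~4.
\item $I_{t,e}$ is a fold of $A_s$ if and only if $s \in \{t,e\}$.
\item $D_t$ is the closure of $A_s$ if and only if $s = t$, and $E_t$ is not the closure of any $A_s$.
\item $D_t$ is a fold of $B_s$ if and only if $s = t$. For $t = (x,y,z)$, the graph $E_t$ is a fold of $B_s$ if and only if $s \in \{t,z\}$.
\end{compactenum}

Given a gadget family and an even number $k$, we define an instance of \rc. Let $N$ be the parallel composition of
\begin{compactitem}
\item two copies of $A_t$ and one copy of $B_t$ for each $t \in T$,
\item $d(e)-1$ copies of $A_e$ for each $e \in X \cup Y$, and
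\item one copy of $B_z$ for each $z \in Z$.
\end{compactitem}
Let $H_0$ be the join of all targets, and let $H$ be the join of $H_0$ and a triangle. The graph $G$ is a ring. For each $i \in \mathbb Z_{k/2}$ it contains a copy $N^i$ of $N$ with poles $u_i, v_i$ and a copy $C^i$ of the hexagon with poles $v_i, u_{i+1}$.

\begin{lemma}
  \label{lem:reduction}
  We have $|V(G)| = k\,|V(H)|$, and $G$ regularly covers $H$ if and only if $T$ contains a perfect matching.
\end{lemma}
\begin{proof}
  The interior of $H_0$ has $6a|T|$ vertices. The interior of $N$ has $2a(4|T| - |X| - |Y|) + 4a(|T| + |Z|) = 12a|T|$ vertices. This gives the first statement. The second one follows from two claims.
  \begin{compactdesc}
  \item[Claim 1] $H_0$ is a fold of $N$ if and only if $T$ contains a perfect matching.
  \item[Claim 2] $G$ regularly covers $H$ if and only if $H_0$ is a fold of $N$.
  \end{compactdesc}

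  For Claim~1, let $M$ be a perfect matching and consider $t = (x,y,z) \in T$. If $t \in M$, fold the two copies of $A_t$ to $I_{t,x}$ and $I_{t,y}$, fold $B_t$ to $D_t$, and fold $B_z$ to $E_t$. If $t \notin M$, pair the two copies of $A_t$. This is allowed since $A_t$ has a swap, and it yields $D_t$. Then fold $B_t$ to $E_t$, a copy of $A_x$ to $I_{t,x}$, and a copy of $A_y$ to $I_{t,y}$. Each network is used once and each target is produced once. By Lemma~\ref{lem:parallel}, $H_0$ is a fold of $N$.

  Conversely, suppose that $H_0$ is a fold of $N$. By Lemma~\ref{lem:parallel}, the targets correspond bijectively to the pairs and the unpaired networks. By Properties~I and~III, every pair consists of the two copies of some $A_t$ and yields $D_t$. By Property~I, an unpaired $A_s$ yields a target $I_{t,e}$, and $B_s$ yields a target $D_t$ or $E_t$. Let $M$ be the set of triples $t$ for which the copies of $A_t$ are unpaired, and let $t = (x,y,z)$.

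  If $t \in M$, the copies of $A_t$ yield $I_{t,x}$ and $I_{t,y}$ by Property~II. If $t \notin M$, these two targets must come from copies of $A_x$ and $A_y$. So the $d(x)-1$ copies of $A_x$ correspond bijectively to the triples outside $M$ that contain $x$. Hence $x$ lies in exactly one triple of $M$, and the same holds for $y$. Now apply Property~IV. If $t \in M$, then $D_t$ must come from $B_t$, and thus $E_t$ comes from $B_z$. If $t \notin M$, then $D_t$ is already taken, and thus $B_t$ yields $E_t$. So $B_z$ yields $E_t$ exactly if $t \in M$. Hence $z$ also lies in exactly one triple of $M$.

  For Claim~2, let $\tau$ be a swap of $N$ with fold $H_0$, and let $\tau'$ be the half-turn of $C$. Write $(p,i)$ for the copy of a vertex $p$ in $N^i$ or $C^i$. Let $\rho$ increase every index by one. Let $\sigma$ map $(p,i)$ to $(\tau p, -i)$ in the copies of $N$, and to $(\tau' p, -i-1)$ in the copies of $C$. These two rules agree on the poles. The automorphisms $\rho^j$ and $\rho^j\sigma$ form a group of order $k$. It acts freely since $\tau$ and $\tau'$ fix no vertex, and the quotient is $H$.

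  Conversely, let $G/\Gamma \cong H$, so that $|\Gamma| = k$. The $k$ vertices $u_i, v_i$ are the only vertices of degree greater than~4. Hence they form one orbit, which corresponds to the root of $H$. Delete them from $G$. Each component with more than two vertices lies in some $N^i$ and is attached to $u_i$ and $v_i$. Therefore $\Gamma$ permutes the graphs $N^i$ transitively, and the element $\gamma$ with $\gamma u_0 = v_0$ preserves $\{u_0,v_0\}$. Since $\gamma^2$ fixes $u_0$, it is the identity. Thus $\gamma$ is a swap of $N^0$ and generates the stabilizer of $N^0$. Consequently, the branches of $G/\Gamma$ with more than two interior vertices form a fold of $N$. The corresponding branches of $H$ form $H_0$.
\end{proof}

The graph $G$ arises from a cycle, or from an edge if $k=2$, by gluing networks onto edges and deleting these edges. So if every network is planar after adding an edge between its poles, then $G$ is planar. The same is true for biconnectivity and for treewidth at most~2.

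The next gadgets are used in both constructions. Let $L$ be the network obtained from the hexagon by attaching a new edge to each pole and taking the two new vertices as poles. One fold of $L$ is an edge with a triangle at its far end. Let $W$ be the parallel composition of two copies of $L$. By Lemma~\ref{lem:parallel}, it has the following two folds:
\begin{compactitem}
\item the graph $\mathbf 0$, which is the closure of $L$, and
\item the graph $\mathbf 1$, which is the join of two copies of the above fold of $L$.
\end{compactitem}
Both are simple and have six interior vertices. The interior of $\mathbf 0$ is connected and that of $\mathbf 1$ is not.

For a binary string $s$ of length $\ell$, the rooted graph $\tg(s)$ is a path $q_0 q_1 \dots q_\ell$ with root $q_0$, where $\mathbf 0$ or $\mathbf 1$ is attached to $q_i$ according to the $i$th bit of $s$. Its interior is connected and has $7\ell$ vertices. The path can be recovered from the rooted graph. Indeed, $q_1$ is the only neighbor of the root. For $1 \le i < \ell$, the vertex $q_{i+1}$ is the neighbor of $q_i$ in the only component of $\tg(s) - q_i$ that avoids the root and has more than six vertices. Hence different strings have non-isomorphic tags.

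The \emph{ladder} $U$ is the network with poles $q_0, q_0'$ that consists of two paths $q_0 \dots q_\ell$ and $q_0' \dots q_\ell'$ and, for each $i \ge 1$, a copy of $W$ with poles $q_i, q_i'$. We call these copies \emph{rungs}. The interior of $U$ is connected and has $14\ell$ vertices. The rungs can be folded independently, so \emph{every} tag of length $\ell$ is a fold of $U$.

\begin{theorem}
  \label{thm:treewidth}
  For every fixed even $k$, \rc is NP-complete on instances with $n = kh$, even if both graphs have treewidth~2 and hence are planar.
\end{theorem}
\begin{proof}
  The problem is in NP, since a group of at most $n$ permutations and an isomorphism form a certificate. For hardness we construct a gadget family. Identify the members of $T \cup X \cup Y \cup Z$ with distinct binary strings of length $\ell = O(\log |T|)$.

  The target $I_{t,e}$ is an edge $wp$ with root $w$, where $\tg(t)$ and $\tg(e)$ are both attached to $p$. For strings $s, s'$, the graph $R(s,s')$ with root $w$ consists of the edges $wp$ and $wp'$, a ladder with poles $p, p'$, the graph $\tg(s)$ attached to $p$, and the graph $\tg(s')$ attached to $p'$. Note that $R(s,s') \cong R(s',s)$. For $t = (x,y,z)$ we set $D_t = R(t,t)$ and $E_t = R(t,z)$.

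  The network $A_s$ with poles $u,v$ consists of the edges $up$ and $vp'$, a ladder with poles $p,p'$, and a copy of $\tg(s)$ at each of $p$ and $p'$. To obtain $B_s$, take two copies of $R(s,s)$ and use their roots as poles. In both copies remove the tag at $p'$, and connect the two copies of $p'$ by a further ladder.

  Property~I holds with $a = 14\ell + 1$. Let $s'$ be any string. Folding the ladder of $A_s$ to $\tg(s')$ gives an edge with $\tg(s)$ and $\tg(s')$ at its far end. The closure of $A_s$ is $R(s,s)$. Exchanging the two halves of $B_s$ and folding the middle ladder to $\tg(s')$ gives $R(s,s')$. This proves the ``if'' parts of Properties~II--IV.

  For the other parts, consider a neighbor $p$ of a pole or root, and a component of the graph minus $p$ that contains no pole or root. We say that the graph \emph{shows} the subgraph formed by $p$ and this component, rooted at $p$. The target $I_{t,e}$ shows exactly $\tg(t)$ and $\tg(e)$, and $R(s,s')$ shows exactly $\tg(s)$ and $\tg(s')$. This gives Property~III. Each of $A_s$ and $B_s$ shows two copies of $\tg(s)$ and nothing else. A swap permutes these two copies, and it exchanges them because it fixes no vertex. Hence every fold of $A_s$ or $B_s$ shows $\tg(s)$. This gives Properties~II and~IV.

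  All gadgets are built by series and parallel compositions and by attaching graphs at single vertices, so $G$ and $H$ have treewidth~2. The construction takes polynomial time, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

If $n = 2h$, then every covering from $G$ to $H$ has exactly two preimages over each vertex, and exchanging them is an automorphism of $G$. So the case $k=2$ has the following consequence. The bound on the treewidth is optimal, since a tree covers no connected simple graph other than itself.

\begin{corollary}
  Deciding whether there is a covering from $G$ to $H$ is NP-complete for graphs of treewidth~2.
\end{corollary}

The tags make $G$ have cutvertices. To avoid them, we store the strings in the ladders themselves by using a second type of rung.

\begin{theorem}
  \label{thm:biconnected}
  For every fixed even $k$, \rc is NP-complete on instances with $n = kh$, even if both graphs are planar and $G$ is biconnected.
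\end{theorem}
\begin{proof}
  Let $W'$ be the network consisting of a cycle $c_0 \dots c_{11}$, a pole adjacent to $c_0$ and $c_3$, and a pole adjacent to $c_6$ and $c_9$. The half-turn folds $W'$ to $\mathbf 0$. The interior of $W'$ is connected, so $\mathbf 1$ is not a fold of $W'$.

  We identify binary strings with subsets of $\{1,\dots,\ell\}$ and split this set into two halves. Give the triples distinct proper subsets $\alpha(t)$ of the first half, all of the same size. Give the elements distinct proper subsets $\beta(e)$ of the second half, all of the same size. This is possible with $\ell = O(\log|T|)$. Let $\Pi_t$ be the union of $\alpha(t)$ and the second half, and let $\Pi_e$ be the union of the first half and $\beta(e)$. Set $\Sigma_{t,e} = \alpha(t) \cup \beta(e)$. The sets $\Pi_s$ are distinct, and $\Sigma_{t,e} \subseteq \Pi_s$ holds exactly for $s \in \{t,e\}$.

  Let $U_s$ be the ladder in which the $i$th rung is replaced by $W'$ for every $i \notin \Pi_s$. The pairs $\{q_i,q_i'\}$ can be recovered from $U_s$ one after the other. The first pair consists of the neighbors of the poles. For $1 \le i < \ell$, the next pair consists of the neighbors of $q_i$ and $q_i'$ in the only component of $U_s - \{q_i,q_i'\}$ that avoids the poles and has more than twelve vertices. So the networks $U_s$ are pairwise non-isomorphic, and every swap of $U_s$ exchanges $q_i$ and $q_i'$ for all $i$. Each fold of $U_s$ is therefore a path with a fold of the $i$th rung at its $i$th vertex. As for tags, this path can be recovered from the fold. Both types of rungs fold to $\mathbf 0$, and only $W$ folds to $\mathbf 1$. It follows that
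  \begin{equation}
    \label{eq:ladder}
    \tg(\Sigma_{t,e}) \text{ is a fold of } U_s
    \iff \Sigma_{t,e} \subseteq \Pi_s
    \iff s \in \{t,e\}.
  \end{equation}

  Let $K$ be the graph with root $w$ that consists of the edges $wp$ and $wp'$ and a hexagon with poles $p,p'$. Let $K_s$ be $K$ together with a copy of $U_s$ with poles $p,p'$. The graphs $K_s$ are biconnected. They are pairwise non-isomorphic as rooted graphs, because deleting the root and its neighbors leaves the interior of $U_s$ as the only component with more than two vertices. We define the gadgets as follows, where $t = (x,y,z)$.
  \begin{compactitem}
  \item $I_{t,e}$ is an edge $wp$ with root $w$, where a triangle and $\tg(\Sigma_{t,e})$ are attached to $p$.
  \item $D_t$ is $K_t$, and $E_t$ is $K$ with a copy of $\tg(\Sigma_{t,z})$ at each of $p$ and $p'$.
  \item $A_s$ is obtained from $K_s$ by splitting $w$ into a pole adjacent to $p$ and a pole adjacent to $p'$.
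  \item $B_s$ consists of two copies of $K$, on $w_1,p_1,p_1'$ and on $w_2,p_2,p_2'$, a copy of $U_s$ with poles $p_1,p_2'$, and a copy of $U_s$ with poles $p_2,p_1'$. Its poles are $w_1$ and $w_2$.
  \end{compactitem}

  Property~I holds with $a = 7\ell+3$. The folds of $A_s$ consist of an edge with a fold of the hexagon and a fold of $U_s$ at its far end. Thus Property~II follows from~\eqref{eq:ladder}. The closure of $A_s$ is $K_s$, and $E_t$ is not biconnected. This gives Property~III.

  A swap of $B_s$ maps $\{p_1,p_1'\}$ to $\{p_2,p_2'\}$. If it maps $p_1$ to $p_2$, it exchanges the two ladders, and the fold is $K_s$. If it maps $p_1$ to $p_2'$, it restricts to a swap of each ladder, and the fold is $K$ with a fold of $U_s$ at each of $p$ and $p'$. Both cases occur, the second one with arbitrary folds of $U_s$. Only in the first case is the result biconnected. So $D_t$ is a fold of $B_s$ exactly if $s=t$. By~\eqref{eq:ladder}, $E_t$ is a fold of $B_s$ exactly if $s \in \{t,z\}$. This is Property~IV.

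  After adding an edge between the poles, $W'$ is a subdivision of the triangular prism, and $B_s$ is a triangular prism in which four edges are replaced by hexagons and ladders. All remaining steps are series and parallel compositions. Hence $G$ is planar and biconnected, and $H$ is planar. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

In both reductions $h = O(|T| \log |T|)$. An algorithm with running time $2^{o(h/\log h)} n^{O(1)}$ would thus solve \tdm in time $2^{o(|T|)}$.

\begin{corollary}
  \label{cor:eth}
  Unless ETH fails, \rc cannot be solved in time $2^{o(h/\log h)} n^{O(1)}$, not even on the instances of Theorem~\ref{thm:treewidth} or on those of Theorem~\ref{thm:biconnected}.
\end{corollary}

\section{Expansions and the SPQR-Tree}
\label{sec:spqr}

Let $S$ be a connected simple graph. Suppose that each edge $xy$ carries a network $N_{xy}$ with poles $x,y$, where $N_{yx}$ denotes its reverse, and that each vertex $x$ carries a rooted graph $G_x$. We call these graphs \emph{parts}. The \emph{expansion} of $S$ is obtained by replacing each edge with its network and attaching $G_x$ to each vertex $x$. An automorphism of the expansion \emph{respects} $S$ if it induces an automorphism of $S$ and permutes the parts accordingly.

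We use the SPQR-trees of Di Battista and Tamassia~\cite{dt96} with the conventions of~\cite{abr13}. Consider a biconnected planar graph with at least three vertices. The leaves of its SPQR-tree, called Q-nodes, correspond to its edges. Each inner node $\mu$ has a skeleton $\skel(\mu)$, whose vertices are vertices of the graph and whose edges correspond to the neighbors of $\mu$. The skeleton is a cycle for an S-node, a bundle of at least three parallel edges for a P-node, and a simple triconnected planar graph for an R-node. No two S-nodes and no two P-nodes are adjacent. The tree can be computed in linear time~\cite{gm01}. It is unique, so every automorphism of the graph acts on it.

Now let $G$ be a connected planar graph with at least one edge. The center of its block-cutvertex tree is a single node, which every automorphism fixes. If this node is a cutvertex, only the trivial group acts freely, and $G$ is its own only quotient. So assume that it is a block $G_0$. For $x \in V(G_0)$, let $G_x$ be the component containing $x$ that remains after deleting the edges of $G_0$ from $G$.

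Suppose that $G_0$ is not a single edge. We root its SPQR-tree at a node that all automorphisms of $G$ fix. If the center of the tree is a node, we take that node. If the center is an edge with a P-node at one end, we take this P-node. Otherwise we subdivide the central edge by a new P-node with only two parallel edges and take the new node.

Let $\mu$ be a non-root node or a P-node. Its \emph{poles} are the two vertices of the skeleton if $\mu$ is a P-node, and otherwise the ends of the skeleton edge that corresponds to its parent. The network $N_\mu$ consists of the edges of $G_0$ represented by the leaves in the subtree of $\mu$, together with the graphs $G_x$ for all their endpoints $x$ other than the poles. We need three facts.
\begin{compactenum}[(a)]
\item If $\mu$ is a non-root S- or R-node with poles $u,v$, then $N_\mu$ is an expansion of $\skel(\mu) - uv$. Its parts are the networks of the children and the graphs $G_x$ for $x \ne u,v$; the poles carry single vertices. The poles are non-adjacent and the interior is connected. Every swap of $N_\mu$ respects this expansion. Indeed, the swap acts on the SPQR-tree of the block of $N_\mu + uv$ that contains $uv$. It fixes the Q-node of $uv$ and hence its neighbor $\mu$.
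\item If $\mu$ is a P-node, then $N_\mu$ is the parallel composition of the networks of its children. None of the children is a P-node, so Lemma~\ref{lem:parallel} applies.
\item The graph $G$ is an expansion of a graph $S_0$ that every automorphism of $G$ respects. If the root is an S- or R-node, $S_0$ is its skeleton. If the root is a P-node $\mu$, then $S_0$ is a single edge carrying $N_\mu$. If $G_0$ is a single edge, then $S_0 = G_0$.
\end{compactenum}

\section{Succinct Representation of all Quotients of a Planar Graph}
\label{sec:representation}

We now take quotients one skeleton at a time. Consider an expansion of a graph $S$. A group $\Gamma$ of automorphisms of $S$ is \emph{admissible} if it acts freely, and $N_{\gamma x\,\gamma y} \cong N_{xy}$ and $G_{\gamma x} \cong G_x$ hold for all $\gamma \in \Gamma$, all edges $xy$ and all vertices $x$. An \emph{extension} of $\Gamma$ is a free action on the expansion that respects $S$ and induces the given action on $S$.

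Since $\Gamma$ acts freely, the stabilizer of an edge of $S$ is either trivial or generated by an involution that exchanges its ends. In the second case we call the orbit of the edge \emph{reversed}. Let $F_\Gamma$ be the following multigraph. It has one vertex for each vertex orbit of $S$, with $G_x$ attached for a representative $x$. For each non-reversed edge orbit with representative $xy$, it contains a copy of $N_{xy}$ whose poles are identified with the orbits of $x$ and $y$. A reversed edge has both ends in the same orbit, so $F_\Gamma$ is connected.

\begin{lemma}
  \label{lem:extension}
  Let $\Gamma$ be admissible. The quotients of the expansion by the extensions of $\Gamma$ are exactly the graphs obtained from $F_\Gamma$ as follows. For each reversed orbit with representative $xy$, attach an arbitrary fold of $N_{xy}$ to the orbit of $x$.
\end{lemma}
\begin{proof}
  Different parts share no edges and no interior vertices. Under an extension, each orbit of parts therefore contributes the quotient of one part by its stabilizer. This is a fold for a reversed orbit, and it is the part itself in all other cases.

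  Conversely, choose a swap of $N_{xy}$ for the representative of each reversed orbit. Let $P$ be the representative of an orbit of parts and let $\Delta$ be its stabilizer. Then $\Delta$ is trivial, or it has order~2 and we let it act on $P$ by the chosen swap. Take one copy $\{\gamma\} \times P$ for each $\gamma \in \Gamma$, and identify $(\gamma\delta, p)$ with $(\gamma, \delta p)$ for $\delta \in \Delta$, for both vertices and edges $p$. For each pole or root $x$ of $P$, identify $(\gamma,x)$ with the vertex $\gamma x$ of $S$. Doing so for all orbits places one part on each edge and each vertex of $S$. By admissibility, the result is isomorphic to the given expansion by an isomorphism that fixes $V(S)$. The group $\Gamma$ acts on it by left multiplication. This action is free because swaps fix no vertex, and it has the required quotient.
\end{proof}

So after the action on a skeleton is fixed, all remaining choices are attached at single vertices. This suggests the following data structure. A \emph{diagram} is a directed acyclic graph with one output node, in which every node represents a set of rooted multigraphs. There are two kinds of nodes.
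\begin{compactitem}
\item A \emph{choice node} represents the union of the sets represented by its children.
\item A \emph{gluing node} stores a rooted multigraph $F$, and each of its outgoing arcs is assigned to a vertex of $F$. It represents all graphs obtained by choosing, for each arc, a graph represented by the head of the arc and attaching it to the assigned vertex.
\end{compactitem}
The size of a diagram is the number of its nodes and arcs plus the total size of the stored graphs.

\begin{theorem}
  \label{thm:diagram}
  Given a connected planar graph $G$, one can compute in polynomial time a diagram whose output node represents exactly the quotients of $G$, up to the choice of roots.
\end{theorem}
\begin{proof}
  We may assume that $G$ has a central block and use the notation of Section~\ref{sec:spqr}. All isomorphism tests below concern planar graphs with at most two marked vertices, so they take polynomial time~\cite{hw74}. A cycle or a triconnected planar graph has a linear number of automorphisms, and they can be listed in polynomial time from its unique embedding. They form a group isomorphic to a finite subgroup of $O(3)$~\cite{m71}. Every finite subgroup of $O(3)$ is generated by at most three elements. Hence we can also list all subgroups in polynomial time.

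  Working bottom-up, we create for each network $N_\mu$ a node that represents its folds. The only fold of a single edge is a loop.

  Let $\mu$ be a non-root S- or R-node. By Fact~(a), the swaps of $N_\mu$ are given by the extensions of the admissible groups of order~2 that exchange the poles. For each such group $\Gamma$ we create a gluing node that stores $F_\Gamma$, rooted at the orbit of the poles. It has one arc for each reversed orbit, leading to the node for the corresponding child. By Lemma~\ref{lem:extension}, a choice node over these gluing nodes represents the folds of $N_\mu$.

  Let $\mu$ be a P-node. We use Fact~(b) and group the networks of its children into classes of networks that are isomorphic up to reversal. Consider a class with $r$ members, one of which is $N$. If $N$ is not isomorphic to its reverse, it has no fold and all members must be paired. This is possible exactly if both orientations occur equally often, and the class then contributes $r/2$ copies of the closure of $N$. If $N$ is isomorphic to its reverse, the class contributes $j$ copies of the closure and $r-2j$ arbitrary folds of $N$, for any $j$ with $0 \le j \le r/2$. In both cases a choice node over at most $r$ gluing nodes represents the possible contributions. One more gluing node forms the join over all classes.

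  Finally, by Fact~(c), every group acting freely on $G$ is an extension of an admissible group on $S_0$. As before, we create a gluing node for each admissible group, now with an arbitrary root. The output node is a choice node over these nodes. Each step adds polynomially many nodes of polynomial size.
\end{proof}

\section{Solving \rc for Planar Graphs}
\label{sec:algorithm}

It remains to decide whether a diagram represents $H$. We use the following theorem of Negami~\cite{n88}: a connected graph that is regularly covered by a finite planar graph embeds in the projective plane. Projective-planar graphs have two further properties that we need. Such a graph on $r$ vertices has a set of $O(\sqrt r)$ vertices whose removal leaves components with at most $2r/3$ vertices~\cite{ght84}. Moreover, as in every proper minor-closed class, there are only $2^{O(r)}$ non-isomorphic such graphs on $r$ vertices~\cite{afs12}.

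Let $H$ be projective-planar. A \emph{piece at $w \in V(H)$} is the join of any set of branches of $H$ rooted at $w$. The empty set gives the single vertex $w$. The \emph{profile} of a piece records how many branches of each isomorphism type it contains. Pieces with the same profile are isomorphic.

\begin{lemma}
  \label{lem:profiles}
  For each vertex $w$, the pieces at $w$ have $2^{O(h/\log h)}$ different profiles.
\end{lemma}
\begin{proof}
  Choose a constant $c \ge 2$ such that, for every $r \ge 1$, there are at most $c^r$ isomorphism types of rooted projective-planar graphs with at most $r$ interior vertices. Call a branch \emph{small} if it has at most $\log h/(2 \log c)$ interior vertices. There are at most $\sqrt h$ types of small branches, and each of them occurs at most $h$ times. The branches have disjoint interiors, so at most $2h \log c/\log h$ of them are not small. Thus there are at most $(h+1)^{\sqrt h} \cdot 2^{2h \log c/\log h}$ profiles.
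\end{proof}

\begin{lemma}
  \label{lem:lists}
  Let $B$ and $F$ be simple graphs on $r$ vertices, where $B$ is projective-planar, and let each vertex of $B$ have a list of allowed images in $F$. One can decide in time $2^{O(\sqrt r \log r)}$ whether there is an isomorphism from $B$ to $F$ that obeys the lists.
\end{lemma}
\begin{proof}
  Find a separator $S$ of size $O(\sqrt r)$ as above by exhaustive search. Try every injective map $f \colon S \to V(F)$ that obeys the lists and preserves adjacency and non-adjacency. For each vertex $x \notin S$, keep in its list only the vertices outside $f(S)$ whose neighbors in $f(S)$ are exactly the images of the neighbors of $x$ in $S$. Then test recursively every component of $B - S$ against every component of $F - f(S)$ of the same size. The map $f$ extends to a solution if and only if the successful pairs contain a perfect matching between the two sets of components. The running time satisfies $t(r) \le r^{O(\sqrt r)}\, t(2r/3)$, which gives the bound.
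\end{proof}

\begin{lemma}
  \label{lem:membership}
  Given a diagram of size $d$ and a connected simple projective-planar graph $H$, one can decide in time $2^{O(h/\log h)} d^{O(1)}$ whether the output node represents $H$ with some root.
\end{lemma}
\begin{proof}
  Since $H$ is simple, we can replace every gluing node whose graph is not simple by a choice node without children. We then split the remaining gluing nodes until only three special kinds are left. A \emph{trivial node} represents a single vertex. A \emph{join node} has two outgoing arcs and represents the joins of the corresponding graphs. A \emph{block node} stores a single block, with no arc at its root and exactly one arc at every other vertex.

  To split a gluing node that stores $F$, process the blocks of $F$ from the leaves toward the root. For each vertex $x$ of $F$, combine the children assigned to $x$ and the nodes of the blocks hanging below $x$ by join nodes; use a trivial node if there are none. For each block, create a block node whose arcs lead to the nodes made for its non-root vertices. The size of the diagram stays polynomial in $d$.

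  Next we determine the isomorphism types of the branches at each vertex of $H$, using Lemma~\ref{lem:lists}. Then we compute bottom-up, for every node of the diagram, every vertex $w$ of $H$ and every profile at $w$, whether the node represents the pieces with this profile. This is immediate for trivial nodes and choice nodes. A join node represents a piece if and only if its branches can be divided into two sets whose joins are represented by the two children. We try all ways of writing the profile as a sum of two profiles.

  Consider a block node that stores $F$. It can represent a piece at $w$ only if $w$ lies in exactly one block $B$ of that piece. For $y \in V(B) \setminus \{w\}$, let $H_y$ be the join of the branches at $y$ that avoid $w$. This is a piece at $y$, and the given piece consists of $B$ with all the graphs $H_y$ attached. So the node represents the piece if and only if there is an isomorphism $f$ from $B$ to $F$ with two properties. It maps $w$ to the root, and for each $y \ne w$ the child assigned to $f(y)$ represents $H_y$. The entries already computed turn these conditions into lists, and we apply Lemma~\ref{lem:lists}.

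  We accept if, for some $w$, the output node represents the piece consisting of all branches at $w$. By Lemma~\ref{lem:profiles} there are $2^{O(h/\log h)} d^{O(1)}$ entries, and each of them is computed within the same bound.
\end{proof}

\begin{theorem}
  \label{thm:algorithm}
  For planar $G$, \rc can be solved in time $2^{O(h/\log h)} n^{O(1)}$.
\end{theorem}
\begin{proof}
  Test in polynomial time whether $H$ is projective-planar~\cite{m93}. If it is not, reject by Negami's theorem. Otherwise compute the diagram of Theorem~\ref{thm:diagram} and apply Lemma~\ref{lem:membership}.
\end{proof}

Fiala et al.\ allow loops, parallel edges and half-edges in both graphs. In their setting, an edge that is reversed by a group element becomes a half-edge of the quotient. Our lower bounds apply there directly, and the algorithm carries over as well.

\begin{corollary}
  For graphs with loops, parallel edges and half-edges, \rc with planar $G$ can be solved in time $2^{O(m/\log m)}$ times a polynomial in the input size, where $m$ counts the edges and half-edges of $H$.
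\end{corollary}
\begin{proof}
  Let $L'$ be the series composition of a path of length~3, the hexagon, and another path of length~3. Its only simple fold is a path of length~3 ending in a triangle. For a graph $K$, let $K'$ be the simple graph obtained by replacing each edge and each loop with $L'$ and each half-edge with this fold. The cycles of length at most~6 in $K'$ are the hexagons and triangles of these gadgets, and the original vertices are those at distance~3 from the union of these cycles. So $K'$ determines $K$, and a free action on $G'$ induces a free action on $G$. Conversely, every free action on $G$ lifts to $G'$ by the construction in the proof of Lemma~\ref{lem:extension}, using the half-turn on reversed edges. A reversed edge yields a half-edge in the quotient of $G$ and a fold of $L'$ in the quotient of $G'$. Hence the simple quotients of $G'$ are exactly the graphs $K'$ for which $K$ is a quotient of $G$. Since $G'$ is planar and $H'$ has $O(m)$ vertices, Theorem~\ref{thm:algorithm} gives the bound.
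\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that \rc is NP-complete for planar graphs, and that under ETH its complexity is $2^{\Theta(h/\log h)}$ up to factors polynomial in $n$. Together with the results of Fiala et al.~\cite{fkkn16}, this classifies the planar problem for each fixed $k$: it is polynomial if $k$ is odd and NP-complete if $k$ is even.

As for duals~\cite{abr13}, the SPQR-tree gives a small description of all graphs that can be derived from $G$, and the difficulty lies in distributing the pieces that meet at a cutvertex. Our algorithm relies on the rigidity of triconnected planar graphs and on Negami's theorem. We leave open whether the same running time can be achieved when $G$ has bounded genus or, more generally, excludes a fixed minor.

\end{document}
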